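\documentclass[letterpaper,11pt]{article}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\arad}{arad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Optimal Shape-Sensitive Bounds for Polytope Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider how many faces a polytope needs in order to enclose a convex body $K \subset \RE^d$ within Hausdorff distance $\eps$, for fixed $d$. For bodies of width at least $\eps$, Arya, da Fonseca, and Mount showed that $O((r/\eps)^{(d-1)/2})$ facets suffice, where $r$ is the radius of the ball with the same surface area as $K$. Arya and Mount later replaced surface area by volume. Both bounds are attained by the ball, but we show that neither is attained by any skinny body.

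We determine the worst case for every shape. Let $r_1 \geq \dots \geq r_d$ be the semi-axes of the John ellipsoid of $K$, and let $a_i = 1 + r_i/\eps$. For every $\eps > 0$, there is an outer $\eps$-approximating polytope whose total number of faces, over all dimensions, is
\[
    O\Big( \sqrt{a_2 a_3 \cdots a_d \cdot \min\{a_2,\; 1 + \ln(a_1/a_2)\}} \Big).
\]
This is tight for every John ellipsoid, for every $\eps$, and for the faces of each dimension separately.

The polytope is obtained by randomly shifting the halfspaces of a suitable cap cover. We bound its expected number of vertices through the Hessian determinant of a convex potential. The method also bounds the total complexity of a polytope separating two arbitrary nested convex bodies.
\end{abstract}

%=======================================================================
\section{Introduction} \label{sec:intro}
%=======================================================================

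Replacing a convex body by a polytope with few faces is a basic operation of geometric computation (see the survey~\cite{Bro08}). Let $K$ be a convex body in $\RE^d$ and let $\eps > 0$. A polytope $P$ within Hausdorff distance $\eps$ of $K$ is called an \emph{$\eps$-approximation}. It is \emph{outer} if $P \supseteq K$ and \emph{inner} if $P \subseteq K$. We ask how many faces it must have. The dimension $d \geq 2$ is fixed, and the constants in asymptotic notation depend on $d$ alone.

For a smooth body, the number of facets required is known asymptotically as $\eps \to 0$~\cite{Gru93,Bor00}. Such bounds are \emph{nonuniform}, since how small $\eps$ must be depends on the body. Our subject is \emph{uniform} bounds, which have no such dependence. The classical ones state that, for $\eps \leq \diam(K)$, there is an approximation with $O((\diam(K)/\eps)^{(d-1)/2})$ facets (Dudley~\cite{Dud74}) and one with that many vertices (Bronshteyn and Ivanov~\cite{BrI76}). Arya, Arya, da Fonseca, and Mount~\cite{AAFM22} obtained the same bound for the total number of faces.

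Skinny bodies need fewer facets. Let $\arad(K)$ and $\vrad(K)$ be the radii of the balls having, respectively, the surface area and the volume of $K$, so that $\vrad(K) \leq \arad(K) \leq \diam(K)/2$. For bodies of minimum width at least $\eps$, Arya, da Fonseca, and Mount~\cite{AFM23} found an outer approximation with $O((\arad(K)/\eps)^{(d-1)/2})$ facets. Arya and Mount~\cite{ArM25} improved this to $O((\vrad(K)/\eps)^{(d-1)/2})$, which is to our knowledge the strongest previous bound. These results count facets only, and they are optimal only in the sense that a ball attains them.

We give a bound that counts all faces and is optimal for every shape. Shape is measured by the \emph{John ellipsoid}, the ellipsoid of largest volume contained in $K$. Let $r_1 \geq \dots \geq r_d$ be its semi-axes, and define
\begin{equation} \label{eq:F}
    a_i ~=~ 1 + \frac{r_i}{\eps}
    \qquad\text{and}\qquad
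    F(K,\eps) ~=~ \sqrt{a_2 a_3 \cdots a_d \cdot \min\Big\{a_2,\; 1 + \ln\frac{a_1}{a_2}\Big\}}.
\end{equation}
Our main results are the following matching upper and lower bounds.

\begin{thm} \label{thm:main}
For every convex body $K$ in $\RE^d$ and every $\eps > 0$, there is a simple polytope that is an outer $\eps$-approximation to $K$ and whose total number of faces of all dimensions is $O(F(K,\eps))$.
\end{thm}

\begin{thm} \label{thm:lower}
For every ellipsoid $E$ in $\RE^d$ and every $\eps > 0$, there is a convex body $K$ with John ellipsoid $E$ such that
\begin{enumerate}
\item[$(i)$] every $\eps$-approximation to $K$ has $\Omega(F(K,\eps))$ vertices, and
\item[$(ii)$] every outer $\eps$-approximation to $K$ has $\Omega(F(K,\eps))$ faces of dimension $k$, for each $0 \leq k \leq d-1$.
\end{enumerate}
\end{thm}

In this notation, the area-sensitive bound is $\sqrt{a_1 \cdots a_{d-1}}$, which involves the $d-1$ longest axes. The volume-sensitive bound is $(a_1 \cdots a_d)^{(d-1)/2d}$, which weighs all axes equally. The true answer is governed by the $d-1$ \emph{shortest} axes. The longest axis enters only through a logarithm, and it ceases to matter once that logarithm exceeds $a_2$. The following table gives three examples.
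\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccc}
\text{Semi-axes} & \text{Area~\cite{AFM23}} & \text{Volume~\cite{ArM25}} & \text{Theorem~\ref{thm:main}} \\ \hline
(1,\dots,1,\eps) & \eps^{-(d-1)/2} & \eps^{-(d-1)^2/2d} & \eps^{-(d-2)/2} \\
(1,\sqrt{\eps},\dots,\sqrt{\eps}) & \eps^{-d/4} & \eps^{-(d^2-1)/4d} & \eps^{-(d-1)/4} \sqrt{\log(1/\eps)} \\
(1,\eps,\dots,\eps) & \eps^{-1/2} & \eps^{-(d-1)/2d} & 1
\end{array}
\]
In general, Theorem~\ref{thm:main} improves the volume-sensitive bound by a factor of $\Omega\big(\sqrt{\rho/(1+\ln \rho)}\big)$, where $\rho = \diam(K)/(2\vrad(K))$ (Corollary~\ref{cor:volume}). It cannot be extended to inner approximations, which may violate even the volume-sensitive bound (Theorem~\ref{thm:inner}).

Our method applies to any pair of nested bodies. Below, $h_K$ denotes the support function of $K$.

\begin{thm}[Nested Bodies] \label{thm:nested}
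Let $K$ and $L$ be convex bodies in $\RE^d$ with $0 \in K \subset \interior(L)$. There is a simple polytope $P$ with $K \subseteq P \subseteq L$ whose total number of faces is
\[
    O\left( \left( \vol(L) \int_{\Sph} \frac{du}{h_L(u)\,\big(h_L(u) - h_K(u)\big)^{d-1}} \right)^{1/2} \right).
\]
\end{thm}

%-----------------------------------------------------------------------
\subsection{Related Work}
%-----------------------------------------------------------------------

Bonnet~\cite{Bon18} gave uniform bounds for elongated bodies in terms of their intrinsic volumes. Theorems~\ref{thm:main} and~\ref{thm:lower} identify the best bound that can be expressed in these terms (Section~\ref{sec:volume}).

The proofs in~\cite{AFM23,ArM25} cover the boundary by Macbeath regions, a technique going back to Ewald, Larman, and Rogers~\cite{ELR70} and B\'ar\'any and Larman~\cite{BaL88}. Large regions are counted by a packing argument, and small ones by a packing argument in a dual space, using the Mahler volume. We keep this balance between a primal and a dual quantity, but obtain it from the Cauchy--Schwarz inequality, as is done for smooth bodies in the nonuniform estimates of~\cite{Bon18,AFM23}. Working with nested bodies and passing to a mean of the two are ideas from~\cite{ArM25}. Coverings of nested bodies are studied further in~\cite{ArM26}.

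The earlier uniform bounds on the total number of faces~\cite{AFM17,AAFM22} depend on the diameter. They arrange Macbeath regions in layers and apply the witness-collector method~\cite{DGGT16}. We use random shifts instead. Random perturbation of the right-hand sides of linear inequalities was used by Kelner and Spielman~\cite{KeS06} to bound the size of planar projections of a polytope. Writing an expected face count as an integral is standard for random polytopes since R\'enyi and Sulanke~\cite{ReS63}.

%-----------------------------------------------------------------------
\subsection{Notation and Background} \label{sec:notation}
%-----------------------------------------------------------------------

A \emph{convex body} is a compact convex set with nonempty interior. We write $B^d_2$ for the Euclidean unit ball, $\Sph$ for its boundary, $\oplus$ for the Minkowski sum, and $\vol_k$ for $k$-dimensional volume, with $\vol = \vol_d$. The \emph{support function} $h_K(u) = \max_{x \in K} \inner{u}{x}$ is sublinear in $u$ and additive under Minkowski sums.

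The number of $k$-dimensional faces of a polytope $P$ is $f_k(P)$. A $d$-dimensional polytope is \emph{simple} if each vertex lies on exactly $d$ facets. Each vertex then lies on $2^d$ faces, so there are at most $2^d f_0(P)$ nonempty faces in all.

The John ellipsoid $E$ of $K$ is unique, and if it is centered at the origin, then $E \subseteq K \subseteq d E$~\cite{Joh48}. The John ellipsoid of the box $\prod_i [-r_i,r_i]$ is the axis-parallel ellipsoid with semi-axes $r_i$.

We need two classical facts about centroids. The first is obtained from a cap of minimum volume containing $x$~\cite{ELR70,BaL88}. For the second, see~\cite{BoF87}.

\begin{lem} \label{lem:centroid}
Let $x$ be an interior point of a convex body $Q \subset \RE^d$.
\begin{enumerate}
\item[$(i)$] There is a hyperplane $H$ such that $x$ is the centroid of $S = H \cap Q$.
\item[$(ii)$] For any such section, $x - \frac{1}{d-1}(S - x) \subseteq S$.
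\end{enumerate}
\end{lem}

The next result is used only for the intermediate dimensions in Theorem~\ref{thm:lower}(ii).

\begin{lem}[Hinman~\cite{Hin23}] \label{lem:hinman}
Every $d$-dimensional polytope $P$ satisfies $f_k(P) \geq \min\{f_0(P), f_{d-1}(P)\}$ for $0 \leq k \leq d-1$.
\end{lem}

%-----------------------------------------------------------------------
\subsection{Overview of Methods}
%-----------------------------------------------------------------------

Suppose that we want a polytope between $K$ and a larger body $Q$. We first choose halfspaces that contain $K$ and together cut off all of $\bd Q$, with room to spare on both sides. We then shift each halfspace by an independent, bounded random amount. Every outcome is a valid approximation, and almost every outcome is simple, so it suffices to count vertices.

The probability that a point $x$ belongs to the random polytope has the form $e^{-\Phi(x)}$, for a convex potential $\Phi$. For a suitable distribution of shifts, the expected density of vertices at $x$ is $O\big(e^{-\Phi}\, \Phi^{d/2} \sqrt{\det \nabla^2 \Phi}\big)$. The Cauchy--Schwarz inequality splits the integral of this density into two factors. One contains $\det \nabla^2\Phi$, and the substitution $p = \nabla \Phi(x)$ turns it into an explicit integral that no longer involves the halfspaces.

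The other factor is roughly $\vol(Q)$, provided that few halfspaces pass near a typical boundary point. We cannot require this of every point, since many facets approximating a circular cone must pass near its apex. We show instead that it can be arranged on average, when points are weighted by the volume of their radial shadows.

This argument yields the term $1 + \ln(a_1/a_2)$ in Eq.~\eqref{eq:F}. To obtain the term $a_2$, we make the substitution only in the $d-1$ short coordinates and use convexity to integrate along the long one.

\medskip

Section~\ref{sec:caps} selects the halfspaces, and Section~\ref{sec:random} defines the random polytope. Section~\ref{sec:count} proves Theorems~\ref{thm:main} and~\ref{thm:nested}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:additional} treats volume-based bounds and inner approximations.

%=======================================================================
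\section{Caps and Shadows} \label{sec:caps}
%=======================================================================

%-----------------------------------------------------------------------
\subsection{Basic Concepts}
%-----------------------------------------------------------------------

In this section and the next, $K$ and $Q$ are convex bodies with $0 \in K \subset \interior(Q)$. Define their \emph{gap} to be $g = h_Q - h_K$. It is positively homogeneous, and $0 < g(u) \leq h_Q(u)$ for $u \neq 0$. The \emph{depth} of a point $x$ in direction $u$ is
\[
    \ell_u(x) ~=~ \frac{h_Q(u) - \inner{u}{x}}{g(u)}.
\]
For $0 \leq t \leq 1$, let $Q_t = (1-t)Q \oplus tK$. Its support function is $h_Q - t g$, so the minimum of the affine function $\ell_u$ over $Q_t$ is exactly $t$. In particular, $\ell_u \geq 0$ on $Q$, and $\ell_u \geq 1$ on $K$. For $0 < t < 1$ we have $(1-t)Q \subseteq Q_t \subset \interior(Q)$.

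The points of $Q$ with $\ell_u \leq 1/2$ form a cap of $Q$. The \emph{shadow} $\Sigma(u)$ is the union of the segments joining the origin to the points of this cap.

Fix $\eta = 1/(50d)$. To each point of $\bd Q_\eta$ we attach a direction and a flat set $M$, which will play the role of a shrunken Macbeath region.

\begin{lem} \label{lem:core}
For each $x \in \bd Q_\eta$, there are a unit vector $u$ and a compact convex set $M \subseteq Q$, lying in the hyperplane through $x$ orthogonal to $u$, with the following properties.
\begin{enumerate}
\item[$(i)$] $\eta \leq \ell_u(x) \leq d\eta$.
\item[$(ii)$] If $\psi$ is nonnegative and concave on $Q$, then $\frac12 \psi(x) \leq \psi(z) \leq \frac32 \psi(x)$ for all $z \in M$.
\item[$(iii)$] The cone $C = \conv(\{0\} \cup M)$ satisfies $\vol(\Sigma(u)) = O(\vol(C))$. Also, $\vol(C)$ is at least a positive quantity depending only on $K$ and $Q$.
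\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ and $S = H \cap Q$ be as in Lemma~\ref{lem:centroid}, and let $M = x + \frac{1}{2d}(S - x)$.

Let $\nu$ be an outer normal of $Q_\eta$ at $x$, so that $\ell_\nu(x) = \eta$. For $z \in S$, the point $x - (z-x)/(d-1)$ lies in $Q$. Since $\ell_\nu$ is nonnegative there, $\ell_\nu(z) \leq d\eta$. On the other hand, $\ell_\nu > d\eta$ on the interior of $Q_{d\eta}$, so $H$ misses this interior. Let $u$ be the unit normal of $H$ pointing away from $Q_{d\eta}$. Then $\ell_u(x) \leq d\eta$. We also have $\ell_u(x) \geq \eta$ because $x \in Q_\eta$. This proves~(i).

For $z \in M$, both points $z^{\pm} = x \pm 2(z - x)$ lie in $S$, by Lemma~\ref{lem:centroid}(ii). Assertion~(ii) follows from $z = \frac12 x + \frac12 z^+$ and $x = \frac23 z + \frac13 z^-$.

The height of $C$ is $\inner{u}{x} \geq h_Q(u) - d\eta\, g(u) \geq h_Q(u)/2$, and so
\begin{equation} \label{eq:cone}
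    \vol(C) ~\geq~ (2d)^{-d}\, h_Q(u) \vol_{d-1}(S).
\end{equation}
Both $x$ and the origin lie in the compact set $Q_\eta \subset \interior(Q)$, so the right side is bounded away from zero independently of $x$.

Finally, let $S' = Q \cap \{\ell_u = 1/2\}$. The homothety of ratio $2\ell_u(x) \in [2\eta,1]$ about a point of $Q$ where $\ell_u$ vanishes maps $S'$ into $S$. Hence $\vol_{d-1}(S') \leq (2\eta)^{1-d} \vol_{d-1}(S)$. Every segment defining $\Sigma(u)$ meets $S'$, and the hyperplane of $S'$ is at distance between $h_Q(u)/2$ and $h_Q(u)$ from the origin. Therefore $\Sigma(u) \subseteq 2\conv(\{0\} \cup S')$, and $\vol(\Sigma(u)) = O(h_Q(u) \vol_{d-1}(S))$. With Eq.~\eqref{eq:cone}, this proves~(iii).
\end{proof}

%-----------------------------------------------------------------------
\subsection{A Cover with Small Shadows}
%-----------------------------------------------------------------------

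The usual cap-covering argument selects disjoint Macbeath regions. We need the cones over these regions to be disjoint. This is achieved by treating the radially deepest points first.

\begin{lem}[Shadow Covering] \label{lem:cover}
There are unit vectors $u_1, \dots, u_n$ such that
\begin{enumerate}
\item[$(i)$] every $b \in \bd Q$ satisfies $\ell_{u_i}(b) < 1/4$ for some $i$, and
\item[$(ii)$] $\sum_i \vol(\Sigma(u_i)) = O(\vol(Q))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta(x) = 1 - \min\{t \geq 0 : x \in tQ\}$, a nonnegative concave function on $Q$. For $b \in \bd Q$, let $x(b)$ be the point where the segment from $0$ to $b$ meets $\bd Q_\eta$. This point depends continuously on $b$. We have $x(b) = (1 - \delta(x(b)))\, b$ and $\delta(x(b)) \leq \eta$.

We choose the vectors greedily. At step $j$, consider the compact set of points $b \in \bd Q$ with $\ell_{u_i}(b) \geq 1/4$ for all $i < j$. If it is empty, we stop, and (i) holds. Otherwise, we choose $b_j$ in this set so as to maximize $\delta(x(b_j))$. We put $x_j = x(b_j)$ and let $u_j$, $M_j$, and $C_j$ be given by Lemma~\ref{lem:core}. The values $\delta(x_j)$ are nonincreasing in $j$.

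We claim that any two of the cones $C_j$ meet only at the origin. Suppose instead that $i < j$, and that $z \in M_i$ and $z' \in M_j$ lie on a common ray from the origin. Write $z = (1-\alpha) b$ and $z' = (1-\alpha') b$, where $b \in \bd Q$. Applying Lemma~\ref{lem:core}(ii) to $\delta$ gives
\[
    \alpha' ~\leq~ \tfrac32 \delta(x_j) ~\leq~ \tfrac32 \delta(x_i) ~\leq~ 3\alpha
    \qquad\text{and}\qquad
    \alpha ~\leq~ \tfrac32 \eta.
\]
In particular, $1 - \alpha' \leq 1 \leq 3(1-\alpha)$. Let $\ell = \ell_{u_i}$. This function is nonnegative on $Q$ and constant on $M_i$, so
\[
    \ell(z') ~=~ \alpha' \ell(0) + (1-\alpha')\ell(b)
        ~\leq~ 3\big( \alpha \ell(0) + (1-\alpha)\ell(b) \big)
        ~=~ 3\ell(x_i) ~\leq~ 3d\eta.
\]
Applying Lemma~\ref{lem:core}(ii) to $\ell$ and $M_j$ gives $\ell(x_j) \leq 6d\eta$. Since $\ell(x_j) \geq (1 - \delta(x_j))\,\ell(b_j) \geq \ell(b_j)/2$, we obtain $\ell(b_j) \leq 12 d\eta < 1/4$. This contradicts the choice of $b_j$ and proves the claim.

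The cones lie in $Q$, so their volumes sum to at most $\vol(Q)$. By Lemma~\ref{lem:core}(iii), the process stops after finitely many steps, and (ii) holds.
\end{proof}

%=======================================================================
\section{Approximation by Random Shifts} \label{sec:random}
%=======================================================================

%-----------------------------------------------------------------------
\subsection{The Random Polytope and Its Potential}
%-----------------------------------------------------------------------

Take the vectors of Lemma~\ref{lem:cover}, and rescale them to $v_i = 4u_i/g(u_i)$, so that $g(v_i) = 4$. Define
\[
    s_i(x) ~=~ 2 - 4\ell_{u_i}(x) ~=~ \inner{v_i}{x} - h_Q(v_i) + 2
    \qquad\text{and}\qquad
    D ~=~ \{x : s_i(x) < 1 \text{ for all } i\}.
\]
On $K$ we have $s_i \leq -2$. Thus the open convex set $D$ contains $K$. It misses $\bd Q$ by Lemma~\ref{lem:cover}(i), so $D \subset Q$.

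The shifts are defined through the function $\varphi$ on $(-\infty,1)$ given by
\[
    \varphi(s) = 0 \quad\text{for } s \leq 0,
    \qquad
    \varphi(s) = \Big( \frac{s}{1-s} \Big)^{d+1} \quad\text{for } 0 < s < 1.
\]
Let $\xi_1, \dots, \xi_n$ be independent random variables with $\Pr[\xi_i \geq s] = e^{-\varphi(s)}$. They take values in $(0,1)$ and have density $\varphi' e^{-\varphi}$. Our polytope is
\[
    P ~=~ \{x : s_i(x) \leq \xi_i \text{ for all } i\}.
\]
Every outcome satisfies $K \subseteq P \subset D \subset Q$. The next lemma records the properties of $\varphi$ that we use.

\begin{lem} \label{lem:phi}
The function $\varphi$ is nondecreasing, convex, and twice continuously differentiable. Moreover:
\begin{enumerate}
\item[$(i)$] $(\varphi')^2 \leq 2\varphi\varphi''$.
\item[$(ii)$] If $m \geq 1$, $t_1, \dots, t_m \in (0,1)$, and $A = \sum_i \varphi(t_i)$, then $\big(1 + \sum_i \varphi'(t_i)\big)^{d+1} = O\big(m(1+A)^{d+2}\big)$.
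\end{enumerate}
\end{lem}

\begin{proof}
For $0 < s < 1$, put $z = s/(1-s)$, so that $dz/ds = (1+z)^2$. Then $\varphi = z^{d+1}$, and
\[
    \varphi' = (d+1) z^d (1+z)^2,
    \qquad
    \varphi'' = (d+1)\big( d\, z^{d-1}(1+z)^4 + 2z^d(1+z)^3 \big).
\]
Since $d \geq 2$, these formulas give the first sentence and~(i). For~(ii), let $z_i = t_i/(1-t_i)$. Then $1 + z_i \leq 2(1+A)^{1/(d+1)}$, and H\"older's inequality gives $\sum_i z_i^d \leq m^{1/(d+1)} A^{d/(d+1)}$. Hence $\sum_i \varphi'(t_i) \leq 4(d+1) \big( m (1+A)^{d+2} \big)^{1/(d+1)}$.
\end{proof}

For $x \in D$, define the \emph{potential} $\Phi$ and three associated quantities by
\[
    \Phi(x) = \sum_i \varphi(s_i(x)), \qquad
    \lambda_i(x) = \varphi'(s_i(x)), \qquad
    T(x) = \sum_i \lambda_i(x), \qquad
    W(x) = \inner{x}{\nabla\Phi(x)}.
\]
We usually omit the argument $x$. The potential is nonnegative and convex, with
\[
    \nabla\Phi = \sum_i \lambda_i v_i
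    \qquad\text{and}\qquad
    \nabla^2\Phi = \sum_i \varphi''(s_i)\, v_i v_i^{\mathsf T}.
\]
Call $i$ \emph{active} at $x$ if $s_i(x) > 0$. Only active indices contribute to these sums. Since $h_Q(v_i) \geq g(v_i) = 4$, an active index satisfies
\begin{equation} \label{eq:active}
    \inner{v_i}{x} ~>~ h_Q(v_i) - 2 ~\geq~ \tfrac12 h_Q(v_i).
\end{equation}
Consequently,
\begin{equation} \label{eq:W}
    W ~\geq~ \tfrac12 \sum_i \lambda_i h_Q(v_i) ~\geq~ \tfrac12 h_Q(\nabla\Phi) ~\geq~ 0,
\end{equation}
and $W > 0$ exactly where some index is active.

%-----------------------------------------------------------------------
\subsection{The Density of Vertices}
%-----------------------------------------------------------------------

Given vectors $w_1, \dots, w_n \in \RE^k$ and a set $I$ of $k$ indices, let $|\det w_I|$ denote the absolute determinant of the vectors indexed by $I$.

\begin{lem} \label{lem:density}
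Almost surely, $P$ is simple. Its expected number of vertices is
\[
    \EX f_0(P) ~=~ \int_D e^{-\Phi} \sum_{|I| = d} |\det v_I| \prod_{i \in I} \lambda_i \; dx.
\]
\end{lem}

\begin{proof}
Any $d+1$ of the vectors $v_i$ satisfy a nontrivial relation $\sum c_i v_i = 0$, and then $\sum c_i s_i(x)$ is constant. The corresponding hyperplanes $\{s_i = \xi_i\}$ have a common point only if $\sum c_i \xi_i$ equals this constant, which has probability zero. So, almost surely, each vertex lies on exactly $d$ of the hyperplanes, whose normals are linearly independent, and $P$ is simple.

Fix $I$ with $|\det v_I| \neq 0$, and let $x_I$ be the common point of the hyperplanes indexed by $I$. It is an affine image of $(\xi_i)_{i \in I}$, and its density at $x \in D$ is $|\det v_I| \prod_{i \in I} \lambda_i(x) e^{-\varphi(s_i(x))}$. It is a vertex of $P$ exactly when $\xi_j \geq s_j(x_I)$ for all $j \notin I$. This forces $x_I \in D$, and given $x_I = x \in D$, it has probability $\prod_{j \notin I} e^{-\varphi(s_j(x))}$. The formula follows by multiplying, integrating, and summing over $I$.
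\end{proof}

The next lemma replaces the sum of determinants by a single one.

\begin{lem} \label{lem:binet}
For any $w_1, \dots, w_n \in \RE^k$, at every point of $D$,
\[
    \sum_{|I| = k} |\det w_I| \prod_{i \in I} \lambda_i
        ~\leq~ (2\Phi)^{k/2} \Big( \det \sum_i \varphi''(s_i)\, w_i w_i^{\mathsf T} \Big)^{1/2}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:phi}(i) and the Cauchy--Schwarz inequality, the left side is at most
\[
    \Big( \sum_{|I| = k} \prod_{i \in I} 2\varphi(s_i) \Big)^{1/2}
    \Big( \sum_{|I| = k} |\det w_I|^2 \prod_{i \in I} \varphi''(s_i) \Big)^{1/2}.
\]
The first sum is at most $(2\Phi)^k$. The second equals the stated determinant, by the Cauchy--Binet formula.
\end{proof}

%-----------------------------------------------------------------------
\subsection{The Primal Integral}
%-----------------------------------------------------------------------

The following estimate is the only place where the bound on the shadows is used.

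\begin{lem} \label{lem:primal}
$\displaystyle \int_D e^{-\Phi} (1+\Phi)^d (1+T)^{d+1}\, W \, dx ~=~ O(\vol(Q))$.
\end{lem}

\begin{proof}
For $\theta \in \Sph$, let $\rho(\theta)\theta$ be the point of $\bd Q$ in direction $\theta$, and let $m(\theta)$ be the number of indices $i$ with $\ell_{u_i}(\rho(\theta)\theta) \leq 1/2$. For each such index, $\Sigma(u_i)$ contains the whole segment from $0$ to $\rho(\theta)\theta$. By Lemma~\ref{lem:cover}(ii),
\begin{equation} \label{eq:mult}
    \frac1d \int_{\Sph} m(\theta)\rho(\theta)^d \, d\theta ~\leq~ \sum_i \vol(\Sigma(u_i)) ~=~ O(\vol(Q)).
\end{equation}

If $i$ is active at $r\theta \in D$, then $\ell_{u_i}(r\theta) < 1/2 < \ell_{u_i}(0)$. So $\ell_{u_i}$ decreases along the ray, and $i$ is counted by $m(\theta)$. By Lemma~\ref{lem:phi}(ii), wherever $W(r\theta) > 0$ we have $(1+T)^{d+1} = O(m(\theta)(1+\Phi)^{d+2})$.

Now pass to polar coordinates. We have $W(r\theta) = r \frac{d}{dr}\Phi(r\theta)$, and this derivative is nonnegative. Up to a constant factor, the ray in direction $\theta$ contributes at most
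\[
    m(\theta) \int_{\{r > 0 \,:\, r\theta \in D\}} e^{-\Phi}(1+\Phi)^{2d+2}\, \frac{d\Phi(r\theta)}{dr}\, r^d \, dr
        ~\leq~ m(\theta)\rho(\theta)^d \int_0^\infty e^{-t}(1+t)^{2d+2}\, dt.
\]
The last integral is a constant, so Eq.~\eqref{eq:mult} completes the proof.
\end{proof}

%=======================================================================
\section{Counting the Faces} \label{sec:count}
%=======================================================================

We now derive two bounds on $\EX f_0(P)$, one for each term of the minimum in Eq.~\eqref{eq:F}. Both rely on the following observation. If a convex $C^2$ function on an open convex set has the same gradient at two points, then it is affine on the segment between them. Its gradient is therefore injective on the open set where its Hessian is nonsingular.

%-----------------------------------------------------------------------
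\subsection{Nested Bodies}
%-----------------------------------------------------------------------

\begin{lem} \label{lem:nested}
Suppose that $Q = \frac12(K \oplus L)$, where $L$ is a convex body with $0 \in K \subset \interior(L)$. Then
\[
    \big( \EX f_0(P) \big)^2 ~=~ O\left( \vol(Q) \int_{\Sph} \frac{du}{h_Q(u)\, g(u)^{d-1}} \right).
\]
\end{lem}

\begin{proof}
We first bound the gap in the direction of the gradient. Write $x \in D$ as $(y+z)/2$, with $y \in K$ and $z \in L$. Since $h_L = h_Q + g$, Eq.~\eqref{eq:active} shows that every index active at $x$ satisfies
\[
    \inner{v_i}{y} ~=~ 2\inner{v_i}{x} - \inner{v_i}{z}
        ~\geq~ 2(h_Q(v_i) - 2) - (h_Q(v_i) + 4) ~=~ h_Q(v_i) - 8.
\]
Using the sublinearity of $h_Q$ and the inequality $h_K(\nabla\Phi) \geq \inner{\nabla\Phi}{y}$, we obtain
\begin{equation} \label{eq:gap}
    g(\nabla\Phi) ~\leq~ \sum_i \lambda_i \big( h_Q(v_i) - \inner{v_i}{y} \big) ~\leq~ 8T.
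\end{equation}

Let $G(p) = h_Q(p)(1 + g(p))^d$, and let $U \subseteq D$ be the set where $\det\nabla^2\Phi > 0$. On $U$ some index is active, so $W > 0$ and $\nabla\Phi \neq 0$. By Lemmas~\ref{lem:density} and~\ref{lem:binet} and the Cauchy--Schwarz inequality,
\begin{align*}
    \big( \EX f_0(P) \big)^2
        & ~\leq~ \left( \int_U e^{-\Phi} (2\Phi)^{d/2} \sqrt{\det\nabla^2\Phi} \; dx \right)^2 \\
        & ~\leq~ \int_U e^{-2\Phi} (2\Phi)^d\, G(\nabla\Phi)\, dx \cdot \int_U \frac{\det\nabla^2\Phi}{G(\nabla\Phi)}\, dx.
\end{align*}
Eqs.~\eqref{eq:W} and~\eqref{eq:gap} give $G(\nabla\Phi) \leq 2W(1+8T)^d$. Thus the first integral is $O(\vol(Q))$, by Lemma~\ref{lem:primal}. In the second we substitute $p = \nabla\Phi(x)$, which is injective on $U$. This bounds it by
\[
    \int_{\RE^d} \frac{dp}{G(p)}
        ~=~ \int_{\Sph} \frac{1}{h_Q(u)} \int_0^\infty \frac{r^{d-2}\, dr}{(1 + r g(u))^d}\, du
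        ~=~ \frac{1}{d-1} \int_{\Sph} \frac{du}{h_Q(u)\, g(u)^{d-1}}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Let $Q = \frac12(K \oplus L)$. Then $K \subset \interior(Q)$, $Q \subseteq L$, $h_Q \geq h_L/2$, and $g = (h_L - h_K)/2$. Some outcome $P$ is simple and has at most $\EX f_0(P)$ vertices, and hence at most $2^d\, \EX f_0(P)$ nonempty faces. The theorem follows from Lemma~\ref{lem:nested}.
\end{proof}

%-----------------------------------------------------------------------
\subsection{Very Long Bodies} \label{sec:long}
%-----------------------------------------------------------------------

We now specialize to Hausdorff approximation. Scale so that $\eps = 1$, and choose orthonormal coordinates in which the John ellipsoid of $K$ is centered at the origin, with semi-axis $r_i$ along the $i$th unit vector $e_i$. For the rest of Section~\ref{sec:count}, let $Q = K \oplus B^d_2$. Every outcome $P$ is then an outer $\eps$-approximation. We have $g(u) = \|u\|$, so $\|v_i\| = 4$. By John's theorem,
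\begin{equation} \label{eq:box}
    \pm a_i e_i \in Q \quad\text{for all } i,
    \qquad\text{and}\qquad
    Q ~\subseteq~ \prod_{i=1}^d [-d a_i, d a_i].
\end{equation}
In particular, $\vol(Q) = O(a_1 \cdots a_d)$. The next bound does not depend on $a_1$ at all.

\begin{lem} \label{lem:long}
$\big( \EX f_0(P) \big)^2 = O(a_2 \cdot a_2 a_3 \cdots a_d)$.
\end{lem}

\begin{proof}
Write $x = (t,y) \in \RE \times \RE^{d-1}$, and likewise $v_i = (\tau_i, w_i)$. Expanding along the first coordinate gives $|\det v_I| \leq \sum_{i \in I} |\tau_i| \, |\det w_{I \setminus \{i\}}|$. Hence
\[
    \sum_{|I| = d} |\det v_I| \prod_{i \in I} \lambda_i
        ~\leq~ \Big( \sum_i \lambda_i |\tau_i| \Big) \sum_{|I| = d-1} |\det w_I| \prod_{i \in I} \lambda_i.
\]
By Eq.~\eqref{eq:box}, $h_Q(v_i) \geq a_1|\tau_i|$, so Eq.~\eqref{eq:W} bounds the first factor by $2W/a_1$. By Lemma~\ref{lem:binet}, the second is at most $(2\Phi)^{(d-1)/2}\sqrt{J}$, where $J = \det \nabla_y^2 \Phi$ is the Hessian determinant in the variables $y$. Let $U \subseteq D$ be the set where $J > 0$, and let $N = 1 + \|\nabla_y\Phi\| \leq 1 + 4T$. By Lemma~\ref{lem:density} and the Cauchy--Schwarz inequality,
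\begin{equation} \label{eq:long}
    \big( \EX f_0(P) \big)^2
        ~\leq~ \frac{4}{a_1^2} \int_U e^{-\Phi} (2\Phi)^{d-1} N^{d+1}\, W \, dx \cdot \int_U \frac{e^{-\Phi}\, W J}{N^{d+1}} \, dx.
\end{equation}
The first integral is $O(a_1 \cdots a_d)$, by Lemma~\ref{lem:primal}. It remains to show that the second is $O(a_1 a_2)$.

The map $(t,y) \mapsto (t,p) = (t, \nabla_y\Phi(t,y))$ is injective on $U$ and has Jacobian $J$. Let $V_p$ be the set of $t$ for which $(t,p)$ lies in its image, and let $(t, y(t,p))$ denote the preimage. The second integral in Eq.~\eqref{eq:long} equals
\begin{equation} \label{eq:partial}
    \int_{\RE^{d-1}} \frac{1}{(1+\|p\|)^{d+1}} \left( \int_{V_p} e^{-\Phi}\, W \, dt \right) dp,
\end{equation}
where $\Phi$ and $W$ are evaluated at $(t, y(t,p))$.

Fix $p$, and consider the (negated) partial Legendre transform
\[
    \psi(t) ~=~ \inf \{ \Phi(t,y) - \inner{p}{y} ~:~ (t,y) \in D \}.
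\]
This is a finite convex function on the projection of $D$ to the first axis, an interval contained in $[-d a_1, d a_1]$. For $t \in V_p$, the infimum is attained at $y = y(t,p)$, because the gradient in $y$ vanishes there. The function $t' \mapsto \Phi(t',y) - \inner{p}{y}$ thus touches $\psi$ from above at $t$. It follows that $\psi'(t) = \partial_t\Phi(t,y)$ whenever $\psi'(t)$ exists, which it does for almost every $t$.

Let $R = d^2 a_2$, so that $\|y\| \leq R$ on $D$ by Eq.~\eqref{eq:box}. For almost every $t \in V_p$,
\[
    W ~=~ t\,\psi'(t) + \inner{y}{p} ~\leq~ d a_1 |\psi'(t)| + R\|p\|.
\]
Also, $\Phi \geq 0$ and $|\psi(t)| \leq \Phi + R\|p\|$. Therefore $e^{-\Phi} \leq \omega(\psi(t))$, where $\omega(s) = \min\{1, e^{R\|p\| - |s|}\}$. Being convex, $\psi$ is locally Lipschitz and has at most two monotone pieces, so
\[
    \int \omega(\psi(t))\, |\psi'(t)|\, dt ~\leq~ 2\int_{\RE} \omega(s)\, ds ~=~ 4(R\|p\| + 1).
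\]
Combining these estimates, and recalling that $a_2 \geq 1$, we get
\[
    \int_{V_p} e^{-\Phi}\, W\, dt
        ~\leq~ 4 d a_1 (R\|p\| + 1) + 2 d a_1 R\|p\|
        ~=~ O\big( a_1 a_2 (1 + \|p\|) \big).
\]
Since $(1+\|p\|)^{-d}$ is integrable over $\RE^{d-1}$, the expression~\eqref{eq:partial} is $O(a_1 a_2)$, as required.
\end{proof}

%-----------------------------------------------------------------------
\subsection{Combining the Bounds}
%-----------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the normalization of Section~\ref{sec:long}. Lemma~\ref{lem:nested} applies with $L = K \oplus 2B^d_2$, and $g = 1$ on $\Sph$. By Eq.~\eqref{eq:box}, $h_Q(p) \geq (a_1|p_1| + a_2|p_2|)/2$. Using homogeneity and the inclusion $B^d_2 \subset [-1,1]^d$, we have
\begin{align*}
    \int_{\Sph} \frac{du}{h_Q(u)}
        & ~=~ (d-1) \int_{B^d_2} \frac{dp}{h_Q(p)}
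          ~=~ O\left( \int_0^1 \!\! \int_0^1 \frac{ds\, dt}{a_1 s + a_2 t} \right) \\
        & ~=~ O\left( \frac{1}{a_1} \int_0^1 \ln\Big( 1 + \frac{a_1}{a_2 t} \Big) dt \right)
          ~=~ O\left( \frac{1 + \ln(a_1/a_2)}{a_1} \right).
\end{align*}
Thus $(\EX f_0(P))^2 = O\big(a_2 \cdots a_d\, (1 + \ln(a_1/a_2))\big)$. Together with Lemma~\ref{lem:long}, this gives $\EX f_0(P) = O(F(K,\eps))$. Some outcome is therefore a simple polytope with $O(F(K,\eps))$ vertices. It is an outer $\eps$-approximation, and it has $O(F(K,\eps))$ faces in all.
\end{proof}

%=======================================================================
\section{The Lower Bound} \label{sec:lower}
%=======================================================================

Let $E$ be the axis-parallel ellipsoid centered at the origin with semi-axes $r_1 \geq \dots \geq r_d$, and let $X = \prod_i [-r_i, r_i]$. Since $E$ is the John ellipsoid of $X$, it is also the John ellipsoid of every convex body between $E$ and $X$. We build the hard body in a corner of $X$.

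%-----------------------------------------------------------------------
\subsection{From Separated Points to Hard Bodies}
%-----------------------------------------------------------------------

For a finite set $Z \subset X$ and $z \in Z$, let $G_z = \conv(E \cup (Z \setminus \{z\}))$. Call $Z$ \emph{separated} if every $z \in Z$ is at distance at least $9\eps$ from $G_z$. The facet bound in the next lemma is the standard hiding-set argument (see, e.g.,~\cite{KaW15}).

\begin{lem} \label{lem:hard}
If $Z$ is separated, then there is a convex body $K$ with $E \subseteq K \subseteq X$ such that every $\eps$-approximation to $K$ has at least $|Z|$ vertices, and every outer one has at least $|Z|$ facets.
\end{lem}

\begin{proof}
Let $K$ be the convex hull of $E$ and the sets $\frac34 z + \frac14 G_z$, for $z \in Z$. Each $x \in K$ is a convex combination of a point of $E$ and the points of $Z$, in which each $z \in Z$ has weight $\mu_z(x) \leq 3/4$. Fix one such representation for each $x$.

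Let $\Delta_z \geq 9\eps$ be the distance from $z$ to $G_z$. There is a unit vector $\nu_z$ for which the affine function $A_z(x) = \inner{\nu_z}{z - x}$ has minimum $\Delta_z$ over $G_z$. Then
\begin{equation} \label{eq:weights}
    A_z(x) ~\geq~ (1 - \mu_z(x))\,\Delta_z \qquad\text{for all } x \in K.
\end{equation}
Hence the minimum of $A_z$ over $K$ is $\Delta_z/4$, attained on $\frac34 z + \frac14 G_z$.

Let $P$ be an $\eps$-approximation to $K$. For each $z$, some vertex $p_z$ of $P$ has $A_z(p_z) \leq \Delta_z/4 + \eps$. The point $x \in K$ nearest to $p_z$ satisfies $A_z(x) \leq \Delta_z/4 + 2\eps < \Delta_z/2$. By Eq.~\eqref{eq:weights}, $\mu_z(x) > 1/2$. For a given $x$, this holds for at most one $z$, so the vertices $p_z$ are distinct.

Now suppose that $P$ is outer. Each $z$ is at distance at least $\Delta_z/4 > \eps$ from $K$, so it violates a facet inequality of $P$. The midpoint of two distinct points $z, z' \in Z$ lies between $\frac34 z + \frac14 z'$ and $\frac14 z + \frac34 z'$, and hence in $K \subseteq P$. So no facet inequality is violated by two points of $Z$.
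\end{proof}

%-----------------------------------------------------------------------
\subsection{A Large Separated Set}
%-----------------------------------------------------------------------

Our points lie on a convex surface that is logarithmic along the longest axis and parabolic along the $d-2$ shortest ones.

\begin{lem} \label{lem:separated}
Suppose that $r_2 \geq 1620\,\eps$, and let $\Lambda = \min\{r_2/(1620\,\eps),\; 1 + \ln(r_1/r_2)\}$. There is a separated set of size $\Omega\big(\sqrt{\Lambda\, a_2 \cdots a_d}\big)$.
\end{lem}

\begin{proof}
Note that $\Lambda \geq 1$. Set $\beta = r_2/(20\Lambda)$ and $\sigma = 9\sqrt{\eps/\beta}$, so that $\sigma^2 = 1620\,\Lambda\eps/r_2 \leq 1$. Let $\theta$ range over the integer multiples of $\sigma$ in $[0,\Lambda]$. For $3 \leq i \leq d$, let $w_i$ range over the integer multiples of $\sqrt{27 r_i \eps}$ in $[0, r_i/(20d)]$. There are at least $\Lambda/\sigma = \Omega(\sqrt{\Lambda a_2})$ choices for $\theta$. There are at least $\max\{1, \sqrt{r_i/(27\eps)}/(20d)\} = \Omega(\sqrt{a_i})$ choices for $w_i$.

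Write $q(w) = \sum_{i \geq 3} w_i^2/r_i$ and $\tau = e^{1-\theta}$, and observe that $r_2/r_1 \leq \tau \leq e$. To each choice $(\theta,w)$ we associate the point and the vector
\begin{align*}
    z & ~=~ \big( r_1 - \beta/\tau,\;\; r_2 - \beta(\Lambda - \theta) - q(w),\;\; w_3, \dots, w_d \big), \\
    u & ~=~ \big( \tau,\;\; 1,\;\; 2w_3/r_3, \dots, 2w_d/r_d \big).
\end{align*}
Let $Z$ be the set of these points. Since $\beta/\tau \leq r_1/20$, $\beta\Lambda = r_2/20$, and $q(w) \leq r_2/400$, we have $Z \subset X$. Also, $\|u\|^2 \leq e^2 + 1.01 < 9$. It therefore suffices to show that $\inner{u}{z - x} \geq 27\eps$ whenever $x$ is the point associated with another choice or a point of $E$.

Let $z'$ be associated with $(\theta',w') \neq (\theta,w)$, and put $s = \theta' - \theta$. Direct expansion gives
\[
    \inner{u}{z - z'} ~=~ \beta(e^s - 1 - s) + q(w - w').
\]
Both terms are nonnegative. If $w \neq w'$, the second is at least $27\eps$. Otherwise $|s| \geq \sigma$. Since $\sigma \leq 1$, the first term is then at least $\beta\sigma^2/3 = 27\eps$.

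As for $E$, we have
\[
    \inner{u}{z} ~=~ \tau r_1 - \beta + r_2 - \beta(\Lambda - \theta) + q(w) ~\geq~ \tau r_1 + 0.9\, r_2.
\]
Since $\tau r_1 \geq r_2$, we also have
\[
    h_E(u) ~=~ \Big( \tau^2 r_1^2 + r_2^2 + 4\sum_{i \geq 3} w_i^2 \Big)^{1/2}
        ~\leq~ \big( \tau^2 r_1^2 + 1.01\, r_2^2 \big)^{1/2}
        ~\leq~ \tau r_1 + 0.51\, r_2.
\]
The difference is at least $0.39\, r_2 \geq 27\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $r_2 < 1620\,\eps$, then $F(E,\eps) = O(1)$, and $K = E$ suffices. Otherwise, apply Lemma~\ref{lem:hard} to the set $Z$ of Lemma~\ref{lem:separated}. The resulting body $K$ has John ellipsoid $E$. Since $r_2/\eps = \Omega(a_2)$ and $r_1/r_2 \geq a_1/a_2$, we have $|Z| = \Omega(F(K,\eps))$. This proves~(i), as well as~(ii) for $k = 0$ and $k = d-1$. Lemma~\ref{lem:hinman} gives the remaining values of $k$.
\end{proof}

%=======================================================================
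\section{Additional Results} \label{sec:additional}
%=======================================================================

%-----------------------------------------------------------------------
\subsection{Volume-Based Bounds} \label{sec:volume}
%-----------------------------------------------------------------------

The following corollary extends the bounds of~\cite{AFM23,ArM25} for convex bodies to the total number of faces. It also shows that they are attained, up to constant factors, only when the diameter and the volume radius are comparable.

\begin{cor} \label{cor:volume}
Let $K$ be a convex body of minimum width at least $\eps$, and let $\rho = \diam(K)/(2\vrad(K))$. Then $K$ has an outer $\eps$-approximation whose total number of faces is
\[
    O\left( \left( \frac{\vrad(K)}{\eps} \right)^{\frac{d-1}{2}} \sqrt{\frac{1 + \ln\rho}{\rho}} \right).
\]
\end{cor}

\begin{proof}
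By John's theorem, $\eps \leq 2d r_d$, so $a_i = \Theta(r_i/\eps)$. Let $\bar a = (a_1 \cdots a_d)^{1/d} = \Theta(\vrad(K)/\eps)$ and $\bar\rho = a_1/\bar a = \Theta(\rho)$. Both $\rho$ and $\bar\rho$ are at least $1$. We have $a_2 \cdots a_d = \bar a^{\,d-1}/\bar\rho$. Moreover, $\bar a^{\,d} \leq a_1 a_2^{d-1}$ implies $(a_1/a_2)^{d-1} \leq \bar\rho^{\,d}$, so $\ln(a_1/a_2) \leq 2\ln\bar\rho$. Now apply Theorem~\ref{thm:main}.
\end{proof}

More generally, comparison with inscribed and circumscribed boxes shows that the $j$th intrinsic volume of $K$ is $\Theta(r_1 \cdots r_j)$. Knowing all the intrinsic volumes up to constant factors is thus the same as knowing all the $r_i$ up to constant factors. By Theorem~\ref{thm:lower}, no bound based on this information can improve on Theorem~\ref{thm:main}.

%-----------------------------------------------------------------------
\subsection{Inner Approximations} \label{sec:inner}
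%-----------------------------------------------------------------------

Moving each vertex of the polytope of Theorem~\ref{thm:main} to its nearest point of $K$ gives an inner $\eps$-approximation with $O(F(K,\eps))$ vertices. The number of facets of an inner approximation, however, cannot be bounded in this way.

\begin{thm} \label{thm:inner}
For all sufficiently small $\eps$, there is a convex body $K \subset \RE^4$ of minimum width at least $\eps$, with $F(K,\eps) = \Theta(\eps^{-1/2})$ and $(\vrad(K)/\eps)^{3/2} = \Theta(\eps^{-3/4})$, such that every inner $\eps$-approximation to $K$ has $\Omega(\eps^{-1})$ facets.
\end{thm}

\begin{proof}
Let $K$ be the convex hull of the curve $\gamma(t) = (t, t^2, c\,\eps t^3, c\,\eps t^4)$, for $|t| \leq 1$. It arises from a fixed convex body by scaling two coordinates by $c\,\eps$. For a suitable constant $c$, its minimum width is at least $\eps$. We have $r_1, r_2 = \Theta(1)$ and $r_3, r_4 = \Theta(\eps)$, which gives the two stated estimates.

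Let $P \subseteq K$ be an $\eps$-approximation, and let $A$ be a nonzero affine function that is nonnegative on $P$. Then $q = A \circ \gamma$ is a nonzero polynomial of degree at most four. Scale $A$ so that $\max_{[-1,1]} |q| = 1$. The coefficients of $q$ are then $O(1)$.

We first show that, for an absolute constant $C$,
\begin{equation} \label{eq:almost}
    q(s) ~\geq~ -C\eps \qquad\text{for all } s \in [-1,1].
\end{equation}
Choose $x \in P$ within distance $\eps$ of $\gamma(s)$. As $x \in K$, it is a convex combination $\sum_j \mu_j \gamma(t_j)$. Its first two coordinates give
\[
    \Big| \sum_j \mu_j (t_j - s) \Big| \leq \eps
    \qquad\text{and}\qquad
    \sum_j \mu_j (t_j - s)^2 = (x_2 - s^2) - 2s(x_1 - s) \leq 3\eps.
\]
By Taylor's theorem, $0 \leq A(x) = \sum_j \mu_j q(t_j) = q(s) + O(\eps)$, which proves Eq.~\eqref{eq:almost}. For small $\eps$, this inequality cannot hold for both $q$ and $-q$, so $P$ is four-dimensional.

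Consider a pair $(s,s') \in [-\frac34, -\frac14] \times [\frac14, \frac34]$. The polynomial $(t-s)^2(t-s')^2$ corresponds to a nonconstant affine function that is nonnegative on $K$ and vanishes at the midpoint of $\gamma(s)$ and $\gamma(s')$. This midpoint lies on $\bd K$, and hence not in the interior of $P$. So the polynomial $q$ of some facet of $P$ satisfies $q(s) + q(s') \leq 0$. Assign the pair to this facet.

By Eq.~\eqref{eq:almost}, $|q(s)|$ and $|q(s')|$ are at most $C\eps$. Applying Eq.~\eqref{eq:almost} at $s \pm \sqrt{\eps}$ and $s' \pm \sqrt{\eps}$, together with Taylor's theorem, shows that $|q'(s)|$ and $|q'(s')|$ are $O(\sqrt{\eps})$. Let $\kappa$ be the coefficient of $t^4$ in $q$. Since $s' - s \geq 1/2$, Hermite interpolation shows that all coefficients of the cubic $q(t) - \kappa(t-s)^2(t-s')^2$ are $O(\sqrt{\eps})$. The normalization of $q$ then forces $|\kappa| = \Omega(1)$.

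The coefficients of $t^3$ and $t^2$ in $q/\kappa$ therefore equal $-2(s+s')$ and $(s+s')^2 + 2ss'$, up to errors of $O(\sqrt{\eps})$. As $s' - s \geq 1/2$, they determine $s$ and $s'$ up to $O(\sqrt{\eps})$. Thus the pairs assigned to one facet lie in a square of area $O(\eps)$. These squares cover a region of area $1/4$, so there are $\Omega(1/\eps)$ facets.
\end{proof}

%=======================================================================
\section{Concluding Remarks}
%=======================================================================

We have determined, up to factors depending on the dimension, the worst-case complexity of outer Hausdorff approximation among the convex bodies with any given John ellipsoid. The answer holds for all $\eps > 0$, and it is the same whether one counts vertices, facets, or all faces together.

The bound is optimal for each ellipsoid, but not for each individual body. A box, for instance, has a constant number of faces whatever its proportions. It remains open whether the minimum total complexity for a given body is described, up to a constant factor, by a similarly explicit quantity. We have also not determined the worst-case number of faces of inner approximations, which by Theorem~\ref{thm:inner} follows a different law. Finally, we have made no attempt to optimize the dependence on $d$ or to make the construction efficient.

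\end{document}
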